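\documentclass[10pt,onecolumn]{IEEEtran}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,booktabs,cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\DeclareMathOperator*{\argmax}{arg\,max}
\newcommand{\Xc}{\mathcal X}
\newcommand{\Yc}{\mathcal Y}
\newcommand{\Cc}{\mathcal C}
\newcommand{\Dc}{\mathcal D}
\newcommand{\Ac}{\mathcal A}
\newcommand{\Sc}{\mathcal S}
\newcommand{\Mmax}{\mathcal M_{\max}(q)}
\newcommand{\xv}{\boldsymbol x}
\newcommand{\yv}{\boldsymbol y}
\newcommand{\Yv}{\boldsymbol Y}
\newcommand{\EE}{\mathbb E}

\begin{document}
\title{An Elementary Proof of a Single-Letter Upper Bound\\ to the Mismatch Capacity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Asadi Kangarshahi and
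Guill\'en i F\`abregas that mismatched decoding succeeds with exponentially small
probability at rates above their single-letter bound. The simplest earlier proof
we know, due to Somekh-Baruch, consists of a coupling followed by appeals to the
minimax theorem and to the exponential strong converse for memoryless channels.
We keep the coupling and remove both appeals. The auxiliary channel is chosen for
the letter frequencies of the entire codebook, and one H\"older inequality per
codeword is multiplied over all codewords. No type classes or subcodes are used.
The resulting bound holds at every block length, with an explicit exponent.
\end{abstract}

\section{Introduction}

In mismatched decoding, a discrete memoryless channel $W$ is used with a receiver
that ranks codewords by a prescribed metric $q$, and only the codebook can be
designed. No single-letter formula is known for the largest reliable rate
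$C_q(W)$, and finding one would also determine the zero-error capacity \cite{CN}.
Random coding gives lower bounds such as the LM rate \cite{CK,Hui}; these are
surveyed in \cite{survey}.

Upper bounds came much later. A converse announced for binary inputs \cite{Bal}
turned out to be false \cite{counter,diag}. Asadi Kangarshahi and Guill\'en i
F\`abregas \cite{KG} then found a general single-letter bound $\bar R_q(W)$. It is
a mutual information, minimized over a family of auxiliary channels $V$ and then
maximized over input distributions. Their main theorem states that the maximal
error probability tends to one exponentially at all higher rates. The proof counts
edges in graphs between conditional type classes. Tighter bounds have since
appeared \cite{SB,KGsp,SBgenie}.

Somekh-Baruch \cite[Th.~1]{SB} gave a much simpler argument, which is the work
closest to ours. She showed by a coupling that the decoder does at least as well
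over $V$ as over $W$, and then quoted the exponential strong converse for $V$.
This treats rates above $\min_V C(V)$, where $C(V)$ is the Shannon capacity.
Identifying that threshold with $\bar R_q(W)$ takes the convexity analysis and the
minimax theorem used in \cite[Sec.~VIII]{KG}. The more refined bounds of
\cite{SB,SBgenie} are of max-min form, but they rely on constant-composition
codebooks and joint types.

In this paper we prove the theorem of \cite{KG} directly in its max-min form, for
arbitrary codebooks. The idea is to take a \emph{geometric} mean over the
messages. A product over all codewords and all positions depends only on how often
each letter occurs in the whole codebook. It is therefore enough for $V$ to be
good for that one input distribution, and this is exactly what the definition of
$\bar R_q(W)$ provides.

Table~\ref{tab} compares the three proofs. We count the results that a proof
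quotes as part of it. When the strong converse quoted in \cite{SB} is written out
by Arimoto's method, it needs a H\"older inequality, the optimality conditions for
capacity (to obtain one output distribution that serves all input letters), and a
limit in the H\"older exponent. We keep the first and replace the last by a
power-series estimate. The optimality conditions, the convexity analysis and the
minimax theorem all disappear. Their place is taken by the inequality of
arithmetic and geometric means (AM--GM).

\begin{table}[ht]
\centering
\caption{Ingredients of the three proofs}
\label{tab}
\begin{tabular}{llll}
\toprule
Step & Proof in \cite{KG} & Proof via \cite[Th.~1]{SB} & This paper\\
\midrule
Comparing $W$ and $V$ & graphs on type classes, rounding & coupling & coupling\\
Choosing $V$ & subcodes, deletion of rare letters & convexity, minimax theorem & letter frequencies\\
Bounding success over $V$ & type conflicts, Hoeffding's inequality & quoted strong converse & H\"older, AM--GM\\
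Positivity of the exponent & uniform continuity & quoted strong converse & series of $e^u$\\
\bottomrule
\end{tabular}
\end{table}

The individual tools are known. Lemma~\ref{lem:coupling} is Somekh-Baruch's
coupling, and the metric inequality behind it already occurs in the proof of
\cite[Lemma~3]{KG}. The H\"older step is Arimoto's converse \cite{Arimoto} in the
form given by Nagaoka \cite{Nagaoka} and by Polyanskiy and Verd\'u \cite{PV}.
Lemma~\ref{lem:moment} is a simple version of an expansion used by Tomamichel,
Colbeck and Renner \cite{TCR}. The average input distribution of a code is
familiar from weak converses, and averaging R\'enyi divergences over a composition
goes back to Augustin (see \cite{Nak}). Our contribution is the use of the
geometric mean to fit the auxiliary channel to an arbitrary codebook, which we
have not seen in earlier work on this problem.

Section~\ref{sec:notation} fixes notation and Section~\ref{sec:main} states the
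theorem. Sections~\ref{sec:coupling}--\ref{sec:proof} contain the whole proof. The
appendices treat variants of the setting: average error probability and random
tie-breaking in Appendix~A, and metrics with the value $-\infty$ in Appendix~B.

\section{Notation and Preliminaries}\label{sec:notation}

The channel $W$ has inputs $\Xc=\{1,\dots,J\}$ and outputs $\Yc=\{1,\dots,K\}$.
Logarithms are natural. For an input distribution $P$ and a channel $V$, we write
$P\times V$ for the joint distribution, $PV$ for the output distribution and
$I(P,V)$ for the mutual information. Memoryless extensions carry a superscript
$n$.

A codebook $\Cc_n$ is a list $\xv(1),\dots,\xv(M)$ of words in $\Xc^n$. The metric
$q:\Xc\times\Yc\to\mathbb R$ is extended to words by
$q(\xv,\yv)=\sum_{i=1}^n q(x_i,y_i)$. As in \cite{KG}, a tie is an error, so
message $m$ is decoded on the set
\begin{equation}
\Dc_m=\big\{\yv\in\Yc^n:\ q(\xv(m),\yv)>q(\xv(m'),\yv)\ \text{for all } m'\ne m\big\}.
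\end{equation}
These sets are disjoint and do not depend on the channel. The maximal error
probability is
\begin{equation}
P^q_{e,\max}(\Cc_n)=1-\min_m W^n\big(\Dc_m|\xv(m)\big).
\end{equation}

\begin{definition}[from \cite{KG}]
For $k_1,k_2\in\Yc$, let
$\Sc_q(k_1,k_2)=\argmax_{j\in\Xc}\,[q(j,k_2)-q(j,k_1)]$, understood as the set of
all maximizers. A joint conditional distribution $P_{Y\hat Y|X}$ from $\Xc$ to
$\Yc\times\Yc$ is \emph{maximal} if $P_{Y\hat Y|X}(k_1,k_2|j)>0$ implies
$j\in\Sc_q(k_1,k_2)$. The set of maximal distributions is denoted by $\Mmax$.
\end{definition}

\section{Main Result}\label{sec:main}

\begin{theorem}\label{thm}
Let
\begin{equation}\label{eq:Rbar}
\bar R_q(W)=\max_{P}\ \min_{\substack{P_{Y\hat Y|X}\in\Mmax\\ P_{Y|X}=W}} I(P,P_{\hat Y|X}),
\end{equation}
and suppose that $\Delta=R-\bar R_q(W)>0$. For every $n\ge1$ and every codebook
$\Cc_n$ with $M\ge e^{nR}$ codewords,
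\begin{equation}\label{eq:main}
P^q_{e,\max}(\Cc_n)\ge 1-e^{-n\bar E_q(R)},\qquad
\bar E_q(R)=\frac16\min\Big\{\Delta,\frac{\Delta^2}{K}\Big\}>0.
\end{equation}
\end{theorem}

Up to the change from bits to nats, this is \cite[Th.~1]{KG}, with an explicit
exponent and without the condition that $n$ be large. The minimum in
\eqref{eq:Rbar} is attained, since the feasible set is compact and contains the
choice $\hat Y=Y$.

\emph{Proof Outline:}
\begin{itemize}
\item Section~\ref{sec:coupling} shows that replacing $W$ by a feasible
$V=P_{\hat Y|X}$ cannot lower the success probability of any message.
\item Section~\ref{sec:moment} bounds a moment of the single-letter likelihood
ratio in terms of the mutual information.
\item Section~\ref{sec:proof} chooses $V$ and bounds the geometric mean of the
success probabilities in terms of that moment.
\end{itemize}

\begin{remark}
The proof uses the inner minimum in \eqref{eq:Rbar} only at the letter frequencies
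$P$ of the codebook. Hence $\bar R_q(W)$ may be replaced by that minimum. This
refinement is noted in \cite{KG} for constant-composition codebooks; here the
codewords may have different compositions.
\end{remark}

\begin{example}
With rates and exponent in bits, \eqref{eq:main} has exponent
$\frac16\min\{\Delta,\Delta^2\ln 2/K\}$. The channel and metric of
\cite[Example~2]{KG} have $K=3$, $\bar R_q(W)\approx0.6182$ bits and
$C(W)\approx0.7133$ bits. At the rate of $0.7$ bits, Theorem~\ref{thm} gives
$P^q_{e,\max}(\Cc_n)\ge1-2^{-n/4000}$ for all $n$.
\end{example}

\section{Connecting the Two Channels}\label{sec:coupling}

\begin{lemma}[Somekh-Baruch \cite{SB}]\label{lem:coupling}
Let $P_{Y\hat Y|X}\in\Mmax$ have marginals $P_{Y|X}=W$ and $P_{\hat Y|X}=V$. Then
$W^n(\Dc_m|\xv(m))\le V^n(\Dc_m|\xv(m))$ for every $m$.
\end{lemma}

\begin{IEEEproof}
Put $\xv=\xv(m)$ and draw the pairs
$(Y_i,\hat Y_i)\sim P_{Y\hat Y|X}(\cdot,\cdot|x_i)$ independently. By maximality,
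$x_i$ maximizes $q(\cdot,\hat Y_i)-q(\cdot,Y_i)$ with probability one. Summing
over $i$ and rearranging, we get
\begin{equation}\label{eq:margin}
q(\xv,\hat\Yv)-q(\xv',\hat\Yv)\ \ge\ q(\xv,\Yv)-q(\xv',\Yv)
\qquad\text{for all }\xv'\in\Xc^n.
\end{equation}
Hence $\Yv\in\Dc_m$ implies $\hat\Yv\in\Dc_m$.
\end{IEEEproof}

\section{From Moments to Mutual Information}\label{sec:moment}

\begin{lemma}\label{lem:moment}
Let $(X,\hat Y)\sim P\times V$, $Q=PV$ and $L=V(\hat Y|X)/Q(\hat Y)$. For
$0\le s\le1$,
\begin{equation}
\EE[L^s]\le 1+sI(P,V)+s^2K.
\end{equation}
\end{lemma}

\begin{IEEEproof}
For real $u$, the exponential series gives
\begin{equation}
e^{su}-1-su\le s^2\sum_{r\ge2}\frac{|u|^r}{r!}\le s^2\big(e^u+e^{-u}-1\big).
\end{equation}
Set $u=\log L$ and take expectations. We have $\EE[\log L]=I(P,V)$,
$\EE[L]\le\EE[1/Q(\hat Y)]\le K$ and $\EE[1/L]\le\sum_{j,k}P(j)Q(k)=1$.
\end{IEEEproof}

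\section{Proof of the Main Theorem}\label{sec:proof}

Let $P(j)$ be the fraction of the $nM$ letters $x_i(m)$ that equal $j$. Take a
minimizer in \eqref{eq:Rbar} for this $P$, and put $V=P_{\hat Y|X}$ and $Q=PV$.
Then $I(P,V)\le\bar R_q(W)$. Let $s=\frac12\min\{1,\Delta/K\}$, and for $P(j)>0$
define
\begin{equation}
Z(j)=\sum_k V(k|j)^{1+s}Q(k)^{-s}.
\end{equation}
Terms in which $V$ vanishes are omitted here and below; in the remaining ones
$Q(k)\ge P(j)V(k|j)>0$. Note that $\sum_jP(j)Z(j)$ is the moment $\EE[L^s]$ of
Lemma~\ref{lem:moment}.

Write $p=1-P^q_{e,\max}(\Cc_n)$. For each $m$, Lemma~\ref{lem:coupling} and
H\"older's inequality with exponents $\frac{1+s}{s}$ and $1+s$ give
\begin{align}
p^{1+s}\le V^n\big(\Dc_m|\xv(m)\big)^{1+s}
&\le Q^n(\Dc_m)^s\sum_{\yv}V^n\big(\yv|\xv(m)\big)^{1+s}Q^n(\yv)^{-s}\notag\\
&=Q^n(\Dc_m)^s\prod_{i=1}^nZ\big(x_i(m)\big).\label{eq:holder}
\end{align}
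Take the geometric mean of \eqref{eq:holder} over $m$, and apply AM--GM to each of
the two factors:
\begin{align}
p^{1+s}
&\le\Big(\prod_m Q^n(\Dc_m)^{\frac1M}\Big)^{s}
     \Big(\prod_{m,i}Z\big(x_i(m)\big)^{\frac1{nM}}\Big)^{n}\\
&\le\Big(\frac1M\sum_m Q^n(\Dc_m)\Big)^{s}\Big(\sum_jP(j)Z(j)\Big)^{n}\\
&\le M^{-s}\,\big(\EE[L^s]\big)^n\label{eq:disjoint}\\
&\le e^{-n(s\Delta-s^2K)}.\label{eq:last}
\end{align}
Here \eqref{eq:disjoint} holds because the sets $\Dc_m$ are disjoint, and
\eqref{eq:last} follows from $M\ge e^{nR}$, Lemma~\ref{lem:moment} and
$1+t\le e^t$. Since $sK\le\Delta/2$ and $1+s\le3/2$, we conclude that
$p\le e^{-ns\Delta/3}=e^{-n\bar E_q(R)}$.\hfill$\blacksquare$

\section*{Appendix A}

We show that \eqref{eq:main} also holds for the average error probability, whether
ties count as errors or are broken uniformly at random.

Let $\phi_m(\yv)$ be the probability that the decoder outputs $m$ on receiving
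$\yv$. In the coupling of Lemma~\ref{lem:coupling} we have
$\phi_m(\Yv)\le\phi_m(\hat\Yv)$. This was shown there when ties are errors. For
random tie-breaking, let $\Ac(\yv)$ be the set of messages of largest metric. By
\eqref{eq:margin}, $m\in\Ac(\Yv)$ implies $m\in\Ac(\hat\Yv)\subseteq\Ac(\Yv)$,
which gives the claim.

Let $p_m=\sum_{\yv}W^n(\yv|\xv(m))\phi_m(\yv)$ and $\bar p=\frac1M\sum_mp_m$. We
may assume that $\bar p>0$. Give message $m$ the weight $w_m=p_m/(M\bar p)$, and
let
\begin{equation}
P(j)=\frac1n\sum_m w_m\,\big|\{i:x_i(m)=j\}\big|.
\end{equation}
Define $V$, $Q$, $s$ and $Z$ as in Section~\ref{sec:proof} for this $P$. The
numbers $b_m=\sum_{\yv}Q^n(\yv)\phi_m(\yv)$ have sum at most one. For $w_m>0$,
H\"older's inequality with weights $\phi_m(\yv)\le1$ gives
$p_m^{1+s}\le b_m^s\prod_iZ(x_i(m))$, as in \eqref{eq:holder}. Dividing by
$w_m^{1+s}$, we obtain
\begin{equation}
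(M\bar p)^{1+s}\le\Big(\frac{b_m}{w_m}\Big)^{s}\cdot\frac1{w_m}\cdot\prod_{i=1}^nZ\big(x_i(m)\big).
\end{equation}
Take the geometric mean over these $m$ with weights $w_m$. By weighted AM--GM, the
three factors contribute at most $1$, $M$ and $(\EE[L^s])^n$, respectively. Thus
$\bar p^{\,1+s}\le M^{-s}(\EE[L^s])^n$. This is \eqref{eq:disjoint} with $\bar p$
in place of $p$, and the proof ends as before.

\section*{Appendix B}

In \cite[App.~C]{KG} the metric may take the value $-\infty$, and conventions are
given for comparing the differences that define $\Sc_q(k_1,k_2)$. We need only the
following consequences of them, for real $a$ and $b$:
\begin{enumerate}
\item $a-(-\infty)$ is larger than every real number;
\item $-\infty-a$ is smaller than every real number, than $b-(-\infty)$ and than
$-\infty-(-\infty)$;
\item $-\infty-a<-\infty-b$ when $a>b$.
\end{enumerate}
We check that Theorem~\ref{thm} remains true, with ties counted as errors. If the
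feasible set in \eqref{eq:Rbar} is empty, there is nothing to prove. Obtain $q'$
from $q$ by replacing every column $q(\cdot,k)$ that is identically $-\infty$ by
zeros, and let $\Dc'_m$ be the decoding sets of $q'$. They are disjoint. It
suffices to show that $\Yv\in\Dc_m$ implies $\hat\Yv\in\Dc'_m$ in the coupling of
Lemma~\ref{lem:coupling}, because Section~\ref{sec:proof} then applies with
$\Dc'_m$ in place of $\Dc_m$.

Suppose that $j\in\Sc_q(k_1,k_2)$ and that $q(j,k_1)$ is finite. We claim that
$q'(j,k_2)$ is finite and
\begin{equation}\label{eq:inf}
q'(j',k_2)-q'(j,k_2)\le q(j',k_1)-q(j,k_1)\qquad\text{for all }j'\in\Xc.
\end{equation}
First let $q(j,k_2)$ be finite, so that $q'(\cdot,k_2)=q(\cdot,k_2)$. If
$q(j',k_2)=-\infty$, then \eqref{eq:inf} is trivial. Otherwise rule~1 forces
$q(j',k_1)$ to be finite, and \eqref{eq:inf} is the usual maximality condition.
Next let $q(j,k_2)=-\infty$. Rules~2 and~3 force $q(j',k_2)=-\infty$ and
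$q(j',k_1)\ge q(j,k_1)$ for every $j'$. Hence $q'(\cdot,k_2)=0$, and
\eqref{eq:inf} holds again.

Now let $\Yv\in\Dc_m$. Since $M\ge e^{nR}>1$, the metric $q(\xv(m),\Yv)$ strictly
exceeds that of another codeword, so every $q(x_i(m),Y_i)$ is finite. Summing
\eqref{eq:inf} over the positions gives, for all $m'\ne m$,
\begin{equation}
q'(\xv(m'),\hat\Yv)-q'(\xv(m),\hat\Yv)\le q(\xv(m'),\Yv)-q(\xv(m),\Yv)<0.
\end{equation}
Therefore $\hat\Yv\in\Dc'_m$.

\end{document}
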